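\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\tri}{\triangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ctwo}{C^{2,\alpha,\beta}}
\newcommand{\Czero}{C^{0,\alpha,\beta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A direct proof of the log properness theorem]{A direct proof of the log
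properness theorem for constant scalar curvature K\"ahler cone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zheng's theorem that a K\"ahler class contains a constant
scalar curvature K\"ahler (cscK) cone metric if and only if the log $K$-energy is
proper modulo automorphisms. The continuity method is run on the cone metrics
themselves, and the a priori estimates need no iteration. Uniqueness up to
automorphisms is deduced from the same estimates. The equivalence with geodesic
stability follows. No positivity of the divisor is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tian's properness conjecture and Donaldson's geodesic stability conjecture are
analytic versions of the Yau-Tian-Donaldson conjecture. Each describes, in terms of
the $K$-energy, the K\"ahler classes which contain a cscK metric. For smooth metrics
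they were settled by Chen-Cheng \cite{CC1,CC2}, after the work of Darvas-Rubinstein
\cite{DR} and Berman-Darvas-Lu \cite{BDL2}. Zheng \cite{Z2} extended both results to
metrics with cone singularities. The goal of this article is a simpler proof of that
extension.

\bigskip

Let $(X,\om_0)$ be a compact connected K\"ahler manifold of dimension $n$, scaled so
that $\int_X\om_0^n=1$, and let $\Om=[\om_0]$. Let $D$ be a smooth divisor,
$M=X\setminus D$ and $0<\beta\leq1$. When $\beta=1$ there is no singularity, and $D$
is understood to be empty. Let $G$ be the identity component of the group of
automorphisms of $X$ preserving $D$. We write $\nu$ for the log $K$-energy, $\cH_0$
for the normalised smooth K\"ahler potentials, and $d_{1,G}$ for the $d_1$-distance
between $G$-orbits. The definitions are recalled in Section \ref{prelim}.

\begin{defn}
The log $K$-energy is \emph{proper} if $\nu(\vphi_j)\to\infty$ whenever
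$\vphi_j\in\cH_0$ and $d_{1,G}(0,\vphi_j)\to\infty$. It is \emph{coercive} if
$\nu\geq\delta\, d_{1,G}(0,\cdot)-C$ on $\cH_0$ for some $\delta,C>0$.
\end{defn}

\begin{thm}[Log properness theorem]\label{main}
The following are equivalent.
\begin{enumerate}
\item $\Om$ contains a cscK cone metric with cone angle $2\pi\beta$ along $D$.
\item The log $K$-energy is proper.
\item The log $K$-energy is coercive.
\end{enumerate}
\end{thm}

This is proved in \cite{Z2} under the standing assumption $C_1(L_D)\geq0$, which we
do not need. The proof there smooths out the divisor, solves the smoothed equations
by Chen-Cheng's existence theorem, and derives estimates uniform in the smoothing.
Automorphisms are handled by further estimates for unbounded twisting potentials.
The converse rests on the uniqueness theorem of \cite{Z1}, and hence on cone
geodesics, asymptotic expansions, reductivity and a bifurcation argument.

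We use none of these steps, and we quote no existence theorem, estimate or
uniqueness theorem for the cscK equation, smooth or conical. What we quote is the
theory of the conical Laplace and Monge-Amp\`ere equations and standard finite energy
pluripotential theory, including convexity of the $K$-energy. Both are also used in
\cite{Z2}. The statements are listed in Section \ref{prelim}.

\bigskip

In Section \ref{existence} we prove that properness implies existence. We fix a
conical volume form $\mu$, with Ricci form $\theta$ on $M$. For a smooth closed real
$(1,1)$-form $\eta$ on $X$ we consider the system
\begin{align}\label{eq}
\om_\vphi^n=e^F\mu,\qquad \tri_\vphi F=\tr_\vphi\eta-\underline\eta,
\qquad\text{where }\underline\eta=n\int_X\eta\wedge\om_0^{n-1}.
\end{align}
The cscK equation is the case $\eta=\theta$. We move $\eta$ along a segment which
starts at a negative multiple of a K\"ahler form, where \eqref{eq} is the Aubin-Yau
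equation. This version of Chen's path \cite{Chen} also appears in Liu's recent work
\cite{Liu}, where coercivity is shown, by smoothing, to give singular cscK metrics on
klt varieties. Here openness comes from Donaldson's Schauder theory and one Bochner
formula. The entropy is bounded by comparison with a weak minimiser of $\nu$, an idea
from \cite{CC2}, so no automorphism is ever applied to the path.

\bigskip

Closedness is given by the following theorem, which is proved in Section
\ref{estimates}.

\begin{thm}[A priori estimates]\label{apriori}
Let $(\vphi,F)$ be a normalised solution of \eqref{eq} with
$\|\eta\|_{C^2(\om_0)}\leq\Lambda$ and $\int_XFe^Fd\mu\leq\Lambda$. Let $\om_D$ be the
model cone metric. For every admissible H\"older exponent $\alpha$,
\begin{align*}
C^{-1}\om_D\leq\om_\vphi\leq C\om_D,\qquad
\|\vphi\|_{\Ctwo}+\|F\|_{\Ctwo}\leq C,
\end{align*}
where $C$ depends only on $\Lambda$, $\alpha$ and the background data.
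\end{thm}

Estimates of this kind for cone metrics were obtained in \cite{Z2,LWZ}. Our test
functions are those of Chen-Cheng \cite{CC1}. The $L^\infty$-estimate is a variant of
the one in \cite{Liu}, and the Chern-Lu inequality is used as in
Pan-T\^o-Trusiani \cite{PTT}. The Sobolev inequality and Moser iteration are replaced
by one more application of the maximum principle. The barrier solves an auxiliary
Monge-Amp\`ere equation, a device used for Green's functions by Guo-Phong-Sturm
\cite{GPS}.

\bigskip

In Section \ref{minimisers} we show that the minimisers of $\nu$ are regular and form
one $G$-orbit. This is the largest saving. A weak geodesic between two solutions
consists of solutions. By Theorem \ref{apriori} its initial velocity solves the
linearised equation, and is therefore tangent to the orbit. A nearest point argument
then gives uniqueness.

In Section \ref{converse} we complete the proof of Theorem \ref{main}. We also recover
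the other equivalence proved in \cite{Z2}. The applications given there, to big
classes and to the cone path, are not discussed.

\begin{thm}[Log geodesic stability theorem]\label{stability}
The class $\Om$ contains a cscK cone metric if and only if it is geodesic stable in
the sense of Definition \ref{stable}.
\end{thm}

\section{Constant scalar curvature K\"ahler cone metrics}\label{prelim}

Let $s$ be a defining section of $D$, and fix a smooth Hermitian norm with
$|s|\leq1$. Write $\om_\vphi=\om_0+\ddb\vphi$. The model cone metric is
$\om_D=\om_{\vphi_D}$, where $\vphi_D$ is a small positive multiple of $|s|^{2\beta}$.
A \emph{K\"ahler cone metric} is a K\"ahler metric on $M$ quasi-isometric to $\om_D$.
Fix a probability measure
\begin{align*}
\mu=e^{h_0}|s|^{2\beta-2}\om_0^n,\qquad h_0\in C^\infty(X).
\end{align*}
It is comparable to $\om_D^n$, and is denoted $\om_\theta^n$ in \cite{Z2}. The form
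$\theta=-\ddb\log\mu$ on $M$ extends smoothly to $X$.

\subsection{H\"older spaces and Monge-Amp\`ere equations}
An exponent $\alpha\in(0,1)$ is \emph{admissible} if $\alpha\beta<1-\beta$ or
$\beta=1$. We use Donaldson's spaces \cite{Don}. The space $\Czero$ consists of the
functions which are $\alpha$-H\"older for $\om_D$, and $f\in\Ctwo$ means that $f$,
$\p f$ and $\ddb f$ are of class $\Czero$. In particular $\p f$ and $\ddb f$ are then
bounded with respect to $\om_D$. These spaces contain $C^\infty(X)$ and are preserved
by $G$. The inclusions $\Ctwo\subset\Czero$ and
$C^{2,\alpha',\beta}\subset\Ctwo$, for $\alpha'>\alpha$, are compact.

A \emph{cone potential} is a function $\vphi$, in $\Ctwo$ for some admissible
$\alpha$, such that $\om_\vphi$ is a K\"ahler cone metric. We quote four results, which
are classical when $\beta=1$.

\begin{itemize}
\item[(A1)] \cite[Section 4]{Don} If $\vphi\in\Ctwo$ is a cone potential, then
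$\tri_\vphi=\tr_\vphi\ddb$ is Fredholm of index zero from $\Ctwo$ to $\Czero$, and
$\|f\|_{\Ctwo}\leq C(\|\tri_\vphi f\|_{\Czero}+\|f\|_\infty)$. The constant is
controlled by $\|\vphi\|_{\Ctwo}$ and the quasi-isometry constant of $\om_\vphi$.

\item[(A2)] \cite{Kol}, \cite[Theorems A and B]{GP} Let $\lambda\geq0$ and
$f\in C^\infty(X)$, with $\int e^fd\mu=1$ if $\lambda=0$. Then
$\om_\vphi^n=e^{\lambda\vphi+f}\mu$ is solved by a cone potential.

\item[(A3)] \cite[Theorem 1.6]{CW1}, \cite[Theorem 1.7]{CW2} Let $\vphi$ be a cone
potential such that $F=\log(\om_\vphi^n/\mu)$ lies in $\Ctwo$ for some admissible
$\alpha$. Then $\vphi\in\Ctwo$ for every admissible $\alpha$. Its norm is controlled
by $\|\vphi\|_\infty$, the quasi-isometry constant and $\|F\|_{C^{0,\alpha',\beta}}$,
for any admissible $\alpha'>\alpha$.

\item[(A4)] \cite{Tian,Kol} There are $a\in(0,1]$ and $C$ such that
$\int e^{-a\psi}d\mu\leq C$ for all $\om_0$-psh $\psi$ with $\sup\psi=0$. If such a
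$\psi$ is bounded and $\om_\psi^n=\rho\mu$, then $\|\psi\|_\infty$ is controlled by
$\|\rho\|_{L^2(\mu)}$.
\end{itemize}
The statements in (A4) reduce to the usual ones by H\"older's inequality, since
$\mu/\om_0^n\in L^q$ for some $q>1$.

\subsection{Maximum principle and integration by parts}
Fix a cone potential $\vphi$. Functions and forms in this subsection are smooth on
$M$. Norms, traces, $\tri$, and integrals written without a measure refer to
$\om_\vphi$.

\begin{lem}\label{calculus}\leavevmode
\begin{itemize}
\item[(a)] If $f$ is bounded, there are points $x_k\in M$ with $f(x_k)\to\sup f$ and
$\limsup\tri f(x_k)\leq0$.
\item[(b)] If a $(2n-1)$-form $\tau$ is in $L^2$ and the negative part of $d\tau$ is
integrable, then $d\tau$ is integrable and $\int_Md\tau=0$.
\item[(c)] If $f$ is bounded and $\tri f$ is bounded below, then $\p f\in L^2$,
$\tri f\in L^1$ and $\int\tri f=0$. Bounded harmonic functions are constant.
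\end{itemize}
\end{lem}
\begin{proof}
For (a), let $x_k$ maximise $f+k^{-1}\log|s|^2$, and note that $\tri\log|s|^2$ is
bounded on $M$.

Let $\zeta_k=\zeta(k^{-1}\log|s|^2)$, where $\zeta$ is a cutoff equal to $0$ on
$(-\infty,-2]$ and to $1$ on $[-1,0]$. In polar coordinates normal to $D$ one finds
$\int|\p\zeta_k|^2=O(1/k)$. So $\int\zeta_kd\tau=-\int d\zeta_k\wedge\tau\to0$, and (b)
follows from Fatou's lemma and dominated convergence.

For (c) we may assume $f\geq0$. Integrating $\zeta_k^2f\tri f$ by parts gives
$\int\zeta_k^2|\p f|^2\leq C+C\int|\p\zeta_k|^2$. Hence $\p f\in L^2$, and (b) applies.
If $\tri f=0$, apply this conclusion to $f^2$.
\end{proof}

Let $\chi$ be a closed real $(1,1)$-form, with eigenvalues $\chi_j$ in a unitary frame
which diagonalises it. Set
\begin{align*}
L_\chi f=(\tr\chi)\tri f-\langle\chi,\ddb f\rangle,\qquad
\Gamma_\chi(f,k)=\re\sum_j(\tr\chi-\chi_j)f_jk_{\bar j}.
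\end{align*}
Since $(L_\chi f)\,\om_\vphi^n=n(n-1)\,\ddb f\wedge\chi\wedge\om_\vphi^{n-2}$, part (b)
gives
\begin{align}\label{parts}
\int k\,L_\chi f=-\int\Gamma_\chi(f,k)
\end{align}
whenever $f\in\Ctwo$, both $\chi$ and $k$ are bounded, and $\p k\in L^2$. We also
recall the Bochner formula
\begin{align}\label{bochner}
\tri|\p f|^2=\sum_{j,k}|f_{jk}|^2+|\ddb f|^2+2\re\langle\p\tri f,\p f\rangle
+\langle\Ric(\om_\vphi),i\p f\wedge\bar\p f\rangle.
\end{align}

\subsection{CscK cone metrics: definition and regularity}

\begin{defn}[\cite{Z1,Z2}]
A \emph{solution} of \eqref{eq} is a cone potential $\vphi$ such that \eqref{eq} holds
on $M$. When $\eta=\theta$, we call $\om_\vphi$ a \emph{cscK cone metric}.
\end{defn}

For any solution, $\vphi$ and $F$ lie in $\Ctwo$ for every admissible $\alpha$. Indeed,
by (A1) and Lemma \ref{calculus}, the image of $\tri_\vphi$ consists of the functions of
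mean zero. So the second equation has a solution in $\Ctwo$ whenever
$\vphi\in\Ctwo$. It differs from $F$ by a bounded harmonic function, hence by a
constant. Now apply (A3) and repeat. In particular
$\Ric(\om_\vphi)=\theta-\ddb F$ is bounded on $M$.

\subsection{Log $K$-energy and convexity}
Let $\cH$ be the space of smooth K\"ahler potentials and $(\cE^1,d_1)$ its completion,
the space of finite energy potentials \cite{Dar}. On $\cE^1$ we have the functionals
\begin{align*}
E(\vphi)&=\frac1{n+1}\sum_{j=0}^n\int_X\vphi\,\om_0^j\wedge\om_\vphi^{n-j},\\
J_\eta(\vphi)&=\sum_{j=0}^{n-1}\int_X\vphi\,\eta\wedge\om_0^j\wedge\om_\vphi^{n-1-j}
-\underline\eta\,E(\vphi),\\
I(\vphi,\psi)&=\int_X(\vphi-\psi)(\om_\psi^n-\om_\vphi^n),\qquad
\Ent(\vphi)=\int_X\log\frac{\om_\vphi^n}{\mu}\,\om_\vphi^n\in[0,\infty].
\end{align*}
The first variations of $E$ and $J_\eta$ are $\om_\vphi^n$ and
$n\eta\wedge\om_\vphi^{n-1}-\underline\eta\,\om_\vphi^n$. We set
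\begin{align*}
K_\eta=\Ent-J_\eta,\qquad \nu=K_\theta.
\end{align*}
Up to an additive constant, $\nu$ is the log $K$-energy of \cite{Z2}.

A potential is \emph{normalised} if $E(\vphi)=0$. This condition defines $\cH_0$ and
$\cE^1_0$. The group $G$ acts on these spaces by
$\om_{\vphi^\sigma}=\sigma^*\om_\vphi$, and
$d_{1,G}(\vphi,\psi)=\inf_\sigma d_1(\vphi,\psi^\sigma)$. Geodesics always mean finite
energy geodesics. We use the following standard facts.

\begin{itemize}
\item[(P1)] \cite{Dar,BDL} Two points of $\cE^1$ are joined by a unique geodesic
$\vphi_t$, $0\leq t\leq1$, which depends continuously on them. It has constant
$d_1$-speed, and $E$ is affine along it. The distance between two geodesics is convex
in $t$. For bounded endpoints, $\vphi_t$ is the bounded solution of the homogeneous
Monge-Amp\`ere equation, and
\begin{align}\label{lipschitz}
-t\|\vphi_1-\vphi_0\|_\infty\leq\vphi_t-\vphi_0\leq t(\vphi_1-\vphi_0).
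\end{align}

\item[(P2)] \cite{BBEGZ,Dar} The functionals $E$, $J_\eta$, $I$ and
$\int\vphi\,\om_\psi^n$ are $d_1$-continuous and bounded on bounded sets, and
$\om_\vphi^n$ depends weakly continuously on $\vphi$. The functional $I$ satisfies the
triangle inequality up to a dimensional factor, and $I\leq C_nd_1$. On $\cE^1_0$, $I$
and $d_1$ have the same convergent sequences and the same bounded sets. For
$\vphi,\psi\in\cE^1_0$, both
\begin{align*}
\int_X(\vphi-\psi)\,\om_\psi^n\qquad\text{and, if }\psi\in\cH_0,\qquad
J_{\om_\psi}(\vphi)-J_{\om_\psi}(\psi)
\end{align*}
lie between $\frac1{n+1}I(\vphi,\psi)$ and $I(\vphi,\psi)$. (They are Aubin's $J$ and
$I-J$.)

\item[(P3)] \cite[Theorem 2.17]{BBEGZ}, \cite[Theorem 1.3]{BDL} The entropy is lower
semicontinuous. A bounded subset of $\cE^1$ on which it is bounded is relatively
compact. Every $\vphi\in\cE^1$ is a limit of potentials $\psi_j\in\cH$ with
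$\Ent(\psi_j)\to\Ent(\vphi)$.

\item[(P4)] \cite{BB}, \cite[Theorem 1.2]{BDL} If $\eta\leq\theta$, then $K_\eta$ is
convex along geodesics.

\item[(P5)] \cite[Section 1.3]{BJT} The action of $G$ on $\cE^1_0$ is continuous,
isometric and proper. That is, in addition, the sets
$\{\sigma:d_1(\vphi,\vphi^\sigma)\leq C\}$ are compact. So the infimum defining
$d_{1,G}$ is attained.
\end{itemize}

\begin{rem}
In (P4) the twisting current is $\theta-\eta+2\pi(1-\beta)[D]\geq0$, and the sign of
$C_1(L_D)$ plays no role. Indeed, consider a geodesic with smooth endpoints. By the
Poincar\'e-Lelong formula, $K_\eta$ is along it the sum of an affine function, the
$K$-energy twisted by the smooth form $\theta-\eta\geq0$, and a non-negative multiple of
the Monge-Amp\`ere energy of $\vphi_t|_D$. Each term is convex. General endpoints are
reached by (P1) and (P3).
\end{rem}

\section{Properness implies existence}\label{existence}

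In this section we use Theorem \ref{apriori}. Its proof, in Section \ref{estimates},
depends only on Section \ref{prelim}.

\subsection{Solutions are minimisers}
For smooth metrics the next statement is due to Berman-Berndtsson \cite{BB}. Pinsker's
inequality lets us prove it without any regularity of the geodesic.

\begin{prop}\label{minimise}
If $\eta\leq\theta$, every solution $\vphi$ of \eqref{eq} minimises $K_\eta$ on
$\cE^1$.
\end{prop}
\begin{proof}
For $\psi\in\cE^1$ write
\begin{align*}
K_\eta(\psi)=\int_X\log\frac{\om_\psi^n}{\om_\vphi^n}\,\om_\psi^n+N(\psi),\qquad
N(\psi)=\int_XF\om_\psi^n-J_\eta(\psi).
\end{align*}
The form $\gamma=\eta-\ddb F$ satisfies $\tr_\vphi\gamma=\underline\eta$ and
$\gamma\geq-C\om_\vphi$. Let $\psi\in\cH$ and $v=\psi-\vphi$. Put
$\om_t=\om_{\vphi+tv}$ and $q(t)=N(\vphi+tv)$. By Lemma \ref{calculus}(b),
\begin{align*}
q'(t)&=\int_Mv\,(\underline\eta\,\om_t^n-n\gamma\wedge\om_t^{n-1}),\\
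q''(t)&=n\int_Mi\p v\wedge\bar\p v\wedge
\big((n-1)\gamma\wedge\om_t^{n-2}-\underline\eta\,\om_t^{n-1}\big).
\end{align*}
We have $q'(0)=0$ and $(1-t)\gamma\geq-C\om_t$. Hence
\begin{align*}
N(\psi)-N(\vphi)&=\int_0^1(1-t)q''(t)\,dt\\
&\geq-C\int_0^1\!\!\int_Mn\,i\p v\wedge\bar\p v\wedge\om_t^{n-1}\,dt=-C\,I(\vphi,\psi).
\end{align*}
The constant is independent of $\psi$, so by (P2) the inequality between the two ends
holds for all $\psi\in\cE^1$.

Now let $\psi\in\cE^1$ be bounded, and let $m$ be the total variation norm of
$\om_\psi^n-\om_\vphi^n$. Then $I(\vphi,\psi)\leq m\|\psi-\vphi\|_\infty$. By Pinsker's
inequality the relative entropy is at least $m^2/2$. Therefore
\begin{align*}
K_\eta(\psi)-K_\eta(\vphi)\geq\tfrac12m^2-Cm\|\psi-\vphi\|_\infty
\geq-\tfrac12C^2\|\psi-\vphi\|_\infty^2.
\end{align*}
Apply this to the points $\vphi_t$ of the geodesic from $\vphi$ to some $\psi\in\cH$.
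By (P4) and \eqref{lipschitz},
\begin{align*}
K_\eta(\psi)-K_\eta(\vphi)\geq t^{-1}\big(K_\eta(\vphi_t)-K_\eta(\vphi)\big)\geq-C't.
\end{align*}
Let $t\to0$, and pass from $\cH$ to $\cE^1$ by (P3).
\end{proof}

\subsection{The linearised equation}
On the open set of pairs $(\vphi,F)\in(\Ctwo)^2$ with $\om_\vphi$ quasi-isometric to
$\om_D$, define a smooth map to $(\Czero)^2$ by
\begin{align*}
\Psi_\eta(\vphi,F)=\Big(\log\frac{\om_\vphi^n}{\mu}-F,\ \
\tri_\vphi F-\tr_\vphi\eta+\underline\eta+E(\vphi)\Big).
\end{align*}
At a zero of $\Psi_\eta$, integrating the second component gives $E(\vphi)=0$, and
elliptic regularity gives smoothness on $M$. So the zeros are exactly the normalised
solutions of \eqref{eq}. At a zero, with $\gamma=\eta-\ddb F$, the derivative is
\begin{align*}
\cL(v,f)=\Big(\tri v-f,\ \ \tri f+\langle\gamma,\ddb v\rangle+\int v\Big).
\end{align*}

\begin{lem}\label{linear}
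The operator $\cL$ is Fredholm of index zero. If $(v,f)\in\ker\cL$, then $f=\tri v$,
$\int v=0$ and
\begin{align}\label{lich}
\int\sum_{j,k}|v_{jk}|^2+\int\langle\theta-\eta,i\p v\wedge\bar\p v\rangle=0.
\end{align}
In particular, $\cL$ is invertible when $\eta<\theta$.
\end{lem}
\begin{proof}
Up to a compact operator, $\cL$ is triangular with $\tri$ on the diagonal. So the first
assertion follows from (A1).

An element $(v,f)$ of the kernel is smooth on $M$ and has $f=\tri v$. Since $\gamma$ is
closed and bounded, with constant trace, \eqref{parts} gives
\begin{align*}
\int\langle\gamma,\ddb v\rangle=0,\qquad
\int v\langle\gamma,\ddb v\rangle=-\int\langle\gamma,i\p v\wedge\bar\p v\rangle.
\end{align*}
Integrating the second equation against $1$ and against $v$, we get $\int v=0$ and
\begin{align}\label{tested}
\int(\tri v)^2=\int\langle\gamma,i\p v\wedge\bar\p v\rangle.
\end{align}
The quantities $\p v$, $\p\tri v=\p f$ and $\Ric(\om_\vphi)$ are bounded. By
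\eqref{bochner}, Lemma \ref{calculus}(c) therefore applies to $|\p v|^2$. Also
$\int|\ddb v|^2=\int(\tri v)^2$, by \eqref{parts} with $\chi=\ddb v$ and $k=1$. So
\eqref{bochner} integrates to
\begin{align*}
0=\int\sum_{j,k}|v_{jk}|^2-\int(\tri v)^2
+\int\langle\Ric(\om_\vphi),i\p v\wedge\bar\p v\rangle.
\end{align*}
Since $\Ric(\om_\vphi)=\gamma+\theta-\eta$, this and \eqref{tested} give \eqref{lich}.
\end{proof}

\subsection{Continuity path}

\begin{prop}\label{path}
Suppose that $\vphi_*\in\cE^1_0$ minimises $\nu$. Let $\psi\in\cH_0$ and $A>0$ satisfy
$\theta+A\om_\psi>0$. Then there is a normalised cscK cone potential $\vphi$ with
\begin{align}\label{comparison}
\Ent(\vphi)+\frac A{n+1}I(\vphi,\psi)\leq\Ent(\vphi_*)+A\,I(\vphi_*,\psi).
\end{align}
\end{prop}
\begin{proof}
Set $\eta_t=t\theta-(1-t)A\om_\psi$. Then $\eta_t<\theta$ for $t<1$, and
\begin{align*}
K_{\eta_t}=t\nu+(1-t)(\Ent+AJ_{\om_\psi}).
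\end{align*}
Let $\vphi$ be a normalised solution for $\eta_t$, with $0\leq t<1$. Proposition
\ref{minimise} gives $K_{\eta_t}(\vphi)\leq K_{\eta_t}(\vphi_*)$, while
$\nu(\vphi)\geq\nu(\vphi_*)$. So $\Ent+AJ_{\om_\psi}$ is no larger at $\vphi$ than at
$\vphi_*$. By (P2), $\vphi$ satisfies \eqref{comparison}.

Consider the set of $t\in[0,1]$ for which there is a normalised solution satisfying
\eqref{comparison}. It contains $0$: solve $\om_\vphi^n=e^{A(\vphi-\psi)}\mu$ by (A2),
note that $F=A(\vphi-\psi)$ satisfies $\tri_\vphi F=An-A\tr_\vphi\om_\psi$, and then
normalise $\vphi$. Its intersection with $[0,1)$ is open, by Lemma \ref{linear} and the
implicit function theorem. It is closed by Theorem \ref{apriori}, since
\eqref{comparison} bounds the entropy. Hence it contains $1$.
\end{proof}

\subsection{Automorphisms and the existence of a minimiser}

\begin{lem}\label{futaki}
There is a homomorphism $\Fut:G\to\mathbb R$ such that
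$\nu(\vphi^\sigma)=\nu(\vphi)+\Fut(\sigma)$ on $\cE^1_0$. It vanishes if $\nu$ is
bounded below, and also if $\nu$ is proper.
\end{lem}
\begin{proof}
As $\sigma$ preserves $D$, we have $\sigma^*\mu=e^f\mu$ and
$\sigma^*\theta=\theta-\ddb f$ for some $f\in C^\infty(X)$. So both
$\Ent(\vphi^\sigma)-\Ent(\vphi)$ and $J_\theta(\vphi^\sigma)-J_\theta(\vphi)$ equal
$\int f\om_{\vphi^\sigma}^n$ up to constants independent of $\vphi$. This defines
$\Fut$. If $\Fut\neq0$, then $\nu$ is unbounded below on every orbit in $\cH_0$.

If moreover $\nu$ is proper, it follows that $d_{1,G}(0,\cdot)<r$ on $\cE^1_0$ for some
$r$. We show that this is impossible. Take an $\om_0$-psh function $\psi\leq0$ with a
logarithmic pole, and $R>0$. Since $\psi/k\notin\cE^1$, there is $t_k>0$ such that
$\vphi_k=R+\max(\psi/k,-t_k)$ is normalised. As $\vphi_k\leq R$, this sequence is
$d_1$-bounded by (P2). Choose $\tau_k$ in the orbit of $0$ with
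$d_1(\vphi_k,\tau_k)<r$. By (P5), $\om_{\tau_k}^n\leq C\om_0^n$ uniformly in $k$, so
$\int\vphi_k\om_{\tau_k}^n\to R$. On the other hand, (P2) gives
$\int\tau_k\om_{\tau_k}^n\leq0$ and then
\begin{align*}
\int_X\vphi_k\,\om_{\tau_k}^n\leq\int_X(\vphi_k-\tau_k)\,\om_{\tau_k}^n
\leq I(\vphi_k,\tau_k)\leq C_nr.
\end{align*}
This is a contradiction for $R>C_nr$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem \ref{main}]
By (P3) there are $\vphi_j\in\cH_0$ with $\nu(\vphi_j)\to\inf_{\cE^1}\nu$. By
properness, $d_{1,G}(0,\vphi_j)$ is bounded. By Lemma \ref{futaki} we may move
$\vphi_j$ in its orbit so that $d_1(0,\vphi_j)$ is bounded. Then
$\Ent(\vphi_j)=\nu(\vphi_j)+J_\theta(\vphi_j)$ is bounded, and by (P3) a subsequence
converges to a minimiser of $\nu$. Apply Proposition \ref{path} with $\psi=0$ and $A$
large.
\end{proof}

\section{A priori estimates}\label{estimates}

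We now prove Theorem \ref{apriori}. Constants $C,c>0$ depend only on $\Lambda$ and the
background data. Since we shall bound the oscillation of $\vphi$, we may change the
normalisation to $\sup\vphi=0$. Fix uniform constants $A,B>0$ with
$-(A-1)\om_0\leq\eta\leq(B-1)\om_D$, and set
\begin{align}\label{uw}
u=\tr_\vphi\om_D,\qquad w=F+B(\vphi-\vphi_D),\qquad\text{so that}\quad\tri w\leq C-u.
\end{align}

\subsection{Auxiliary function}

\begin{lem}\label{auxiliary}
Let $\rho\geq0$ be bounded and continuous on $M$, with $m=\int\rho\,d\mu\geq1$. There is
a cone potential $\psi$ with $\sup\psi=0$ and
\begin{align*}
\tr_\vphi\om_\psi\geq n\Big(\frac{\rho e^{-F}}{2m}\Big)^{1/n},
\end{align*}
such that $\|\psi\|_\infty$ is controlled by $\|\rho\|_{L^2(\mu)}$.
\end{lem}
\begin{proof}
Since $\mu(D)=0$, there is a smooth positive function $\tilde\rho\geq\rho$ on $X$ with
$\|\tilde\rho-\rho\|_{L^2(\mu)}\leq1$. Solve
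$\om_\psi^n=\tilde\rho\mu/\int\tilde\rho\,d\mu$ by (A2). The assertions follow from the
arithmetic-geometric mean inequality and (A4).
\end{proof}

\subsection{$L^\infty$-estimates}

\begin{prop}\label{linfty}
We have $\|\vphi\|_\infty+\|F\|_\infty\leq C$.
\end{prop}
\begin{proof}
Apply Lemma \ref{auxiliary} to $\rho=|F|e^F+e^{-a\vphi}$. The entropy bound and (A4)
give $1\leq m\leq C$. The function $H=F+\frac a3\psi-A\vphi$ satisfies
\begin{align*}
\tri H\geq\tfrac a3\tr_\vphi\om_\psi-C\geq c\,\big(|F|+e^{-a\vphi-F}\big)^{1/n}-C.
\end{align*}
At the points $x_k$ given by Lemma \ref{calculus}(a), for large $k$, this bounds first
$|F|$ and then $-\vphi$. Hence $\sup H\leq C$, and so
\begin{align}\label{Fpsi}
F\leq C-\tfrac a3\psi.
\end{align}
By (A4) we get $\int e^{3F}d\mu\leq C$, and then $\|\vphi\|_\infty\leq C$. It follows
that $\|\rho\|_{L^2(\mu)}\leq C$. Thus $\|\psi\|_\infty\leq C$, and \eqref{Fpsi} gives
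$F\leq C$.

The arithmetic-geometric mean inequality gives $u\geq ce^{-F/n}$. By \eqref{uw},
$\tri(-w)\geq ce^{-F/n}-C$. Lemma \ref{calculus}(a), applied to $-w$, now shows that
$\inf w\geq-C$. So $F\geq-C$.
\end{proof}

In particular $u\geq c$, $|\tri F|\leq Cu$ and $|w|\leq C$, and the measures
$\om_\vphi^n$ and $\mu$ are uniformly comparable.

\subsection{$W^{2,p}$-estimate}
The bisectional curvature of $\om_D$ is bounded above on $M$ \cite[Appendix]{JMR}. We
recall Sturm's argument for this. Near a point of $D$ write $|s|^2=e^{f(z)}|z^1|^2$.
Then $\om_D$ is the pull-back, under a branch of $z\mapsto(z,y)=(z,(z^1)^\beta)$, of
$\om_0+\delta\,\ddb(e^{\beta f}|y|^2)$ for some $\delta>0$. This form is smooth and
K\"ahler near $\{y=0\}$, and bisectional curvature decreases on complex submanifolds.

Let $\chi\leq C\om_D$ be a K\"ahler metric on $M$ with bisectional curvature at most
$C$. Since $\Ric(\om_\vphi)=\theta-\ddb F$, the Chern-Lu inequality
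\cite[Section 7]{JMR} gives
\begin{align}\label{chernlu}
\tri\log\tr_\vphi\chi
\geq\frac{\langle\chi,\Ric(\om_\vphi)\rangle}{\tr_\vphi\chi}-C\tr_\vphi\chi
\geq-\frac{\langle\chi,\ddb F\rangle}{\tr_\vphi\chi}-Cu.
\end{align}

\begin{prop}\label{lp}
For every $p\geq1$ we have $\int u^{p+1}\leq C_p$.
\end{prop}
\begin{proof}
\textbf{Step 1: differential inequality.}
Write $L=L_{\om_D}$ and $\Gamma=\Gamma_{\om_D}$, and let $\lambda_j>0$ be the
eigenvalues of $\om_D$. Then $0\leq\Gamma(f,f)\leq u|\p f|^2$, and
\begin{align*}
L(\vphi-\vphi_D)=\sum_j(u-\lambda_j)(1-\lambda_j)\leq(n-1)u.
\end{align*}
So \eqref{chernlu} with $\chi=\om_D$ gives
\begin{align*}
\tri\log u\geq\frac{LF}u-\tri F-Cu\geq\frac{Lw}u-C_1u.
\end{align*}
Put $b=p+C_1$ and $\Phi=\log u-bw$. By \eqref{uw},
\begin{align}\label{Phi}
\tri\Phi\geq\frac{Lw}u+u-Cb.
\end{align}

\textbf{Step 2: integration.}
For the given solution, $\Phi$ and the right hand side of \eqref{Phi} are bounded. By
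Lemma \ref{calculus}(c), $\p\Phi\in L^2$ and $\int\tri e^{p\Phi}=0$. Therefore
\begin{align*}
0\geq\int e^{p\Phi}\big(p|\p\Phi|^2+u-Cb\big)+\int\frac{e^{p\Phi}}uLw.
\end{align*}
Since $e^{p\Phi}/u=e^{(p-1)\Phi-bw}$, formula \eqref{parts} shows that the last term is
\begin{align*}
\int\frac{e^{p\Phi}}u\big(b\,\Gamma(w,w)-(p-1)\Gamma(w,\Phi)\big)
\geq-\frac{(p-1)^2}{4b}\int e^{p\Phi}|\p\Phi|^2.
\end{align*}
As $b\geq p$, we conclude that $\int e^{p\Phi}u\leq Cb\int e^{p\Phi}$. Since
$|w|\leq C$, this gives $\int u^{p+1}\leq C_p\int u^p$. H\"older's inequality finishes
the proof.
\end{proof}

\subsection{$C^{1,1}$-estimate}

\begin{prop}\label{c11}
We have $u+|\p F|^2\leq C$.
\end{prop}
\begin{proof}
Let $u_0=u$, $u_1=\tr_\vphi(\eta+A\om_0)$ and $u_2=A\tr_\vphi\om_0$. Then
$0<u_j\leq Cu$ and $\tri F=u_1-u_2-\underline\eta$. Set
\begin{align*}
Q=e^{F/2}|\p F|^2+u_0+u_1+u_2.
\end{align*}

\textbf{Step 1: differential inequality.}
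Write $R=|\ddb F|$. Inequality \eqref{chernlu} applies to each $u_j$, and gives
\begin{align*}
\tri u_j\geq\frac{|\p u_j|^2}{u_j}-CuR-Cu^2.
\end{align*}
Next we expand $\tri(e^{F/2}|\p F|^2)$ by \eqref{bochner}. As in \cite{CC1}, the term
$-\ddb F$ in the Ricci form cancels against the mixed second derivatives in
$\re\langle\p F,\p|\p F|^2\rangle$. What remains is
\begin{align*}
e^{-F/2}\tri\big(e^{F/2}|\p F|^2\big)
&=\sum_{j,k}\big|F_{jk}+\tfrac12F_jF_k\big|^2+R^2+2\re\langle\p\tri F,\p F\rangle\\
&\qquad+\langle\theta,i\p F\wedge\bar\p F\rangle+\tfrac12|\p F|^2\tri F\\
&\geq R^2-2|\p F|\big(|\p u_1|+|\p u_2|\big)-Cu|\p F|^2.
\end{align*}
We add these inequalities, using $CuR\leq e^{F/2}R^2+C'u^2$ and
$2e^{F/2}|\p F||\p u_j|\leq|\p u_j|^2/u_j+e^Fu_j|\p F|^2$. The result is
\begin{align}\label{Q}
\tri Q\geq-CuQ.
\end{align}

\textbf{Step 2: maximum principle.}
Let $\kappa=\|uQ\|_{L^{2n}(\mu)}$, and apply Lemma \ref{auxiliary} to
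$\rho=1+(uQ/\kappa)^n$. Since $\|\rho\|_{L^2(\mu)}\leq2$, we have
$\|\psi\|_\infty\leq C$ and
\begin{align*}
\tri(\psi-\vphi)=\tr_\vphi\om_\psi-n\geq c\,uQ/\kappa-n.
\end{align*}
By \eqref{Q} and $u\geq c$, there is a uniform constant $C_2$ such that
\begin{align*}
\tri\big(Q+C_2\kappa(\psi-\vphi)\big)\geq Q-nC_2\kappa.
\end{align*}
Lemma \ref{calculus}(a) yields $\sup Q\leq C\kappa$.

Finally, $\int u=n$ and $\int|\p F|^2=-\int F\tri F\leq C$, so $\int Q\leq C$. By
Proposition \ref{lp},
\begin{align*}
\sup Q\leq C\|u\|_{L^{4n}}\|Q\|_{L^{4n}}\leq C(\sup Q)^{1-\frac1{4n}}.
\end{align*}
Since $\sup Q$ is finite, it is at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
The bounds on $u$ and $F$ give $C^{-1}\om_D\leq\om_\vphi\leq C\om_D$. By Proposition
\ref{c11}, $F$ is then uniformly Lipschitz with respect to $\om_D$. So (A3) bounds
$\vphi$ in $\Ctwo$, and (A1) bounds $F$ in $\Ctwo$.
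\end{proof}

\section{Regularity and uniqueness of log $K$-energy minimisers}\label{minimisers}

Let $\cS$ be the set of normalised cscK cone potentials. For $\vphi\in\cS$ we write
$z(\vphi)=(\vphi,F)\in(\Ctwo)^2$.

\subsection{Regularity of minimisers}

\begin{thm}\label{regularity}
The minimisers of $\nu$ on $\cE^1_0$ are exactly the elements of $\cS$. The set $\cS$ is
$G$-invariant and contains the geodesic between any two of its points. The map $z$ is
continuous for the $d_1$-topology on $\cS$.
\end{thm}
\begin{proof}
Elements of $\cS$ are minimisers by Proposition \ref{minimise}. Hence
$\Ent=\min\nu+J_\theta$ on $\cS$. By Theorem \ref{apriori}, $z$ maps $d_1$-bounded sets
to relatively compact sets, whose limit points are again solutions. So $\cS$ is
$d_1$-closed and $z$ is continuous.

Let $\vphi_*$ be a minimiser. Choose $\psi_j\in\cH_0$ converging to $\vphi_*$, and
$A_j\to\infty$ with $\theta+A_j\om_{\psi_j}>0$. Proposition \ref{path} gives
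$\vphi_j\in\cS$ with
\begin{align*}
I(\vphi_j,\psi_j)\leq(n+1)\big(A_j^{-1}\Ent(\vphi_*)+I(\vphi_*,\psi_j)\big)\to0.
\end{align*}
By (P2), $\vphi_j\to\vphi_*$, and so $\vphi_*\in\cS$. The remaining assertions follow
from Lemma \ref{futaki} and (P4).
\end{proof}

\subsection{Uniqueness of minimisers}
Fix $\vphi_0\in\cS$. Let $\cL$ be the derivative of $\Psi_\theta$ at $z(\vphi_0)$, and
set
\begin{align*}
T_{\vphi_0}=\{v:(v,\tri v)\in\ker\cL\}.
\end{align*}
This space is finite dimensional. We show that its elements are tangent to the orbit of
$\vphi_0$, and that it contains the initial velocity of every geodesic in $\cS$ from
$\vphi_0$.

\begin{lem}\label{flow}
For $v\in T_{\vphi_0}$ there is a one-parameter subgroup $\sigma_t$ of $G$ such that
\begin{align}\label{ev}
e_v(t):=\vphi_0^{\sigma_t}=\vphi_0+\int_0^tv\circ\sigma_r\,dr.
\end{align}
The curve $e_v$ is a geodesic.
\end{lem}
\begin{proof}
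By \eqref{lich}, the vector field $\xi=g_{\vphi_0}^{j\bar k}v_{\bar k}\p_j$ is
holomorphic on $M$. It is bounded with respect to $\om_D$. So in a chart with
$D=\{z^1=0\}$ its components are bounded, and $|\xi^1|\leq C|z^1|^{1-\beta}$. Thus
$\xi$ extends holomorphically to $X$ and is tangent to $D$. Let $\sigma_t\in G$ be the
flow of $\re\xi$.

On $M$, the Lie derivative of $\om_{\vphi_0}$ along $\re\xi$ is $\ddb v$. Hence the
right hand side of \eqref{ev} is a bounded potential of $\sigma_t^*\om_{\vphi_0}$. It is
normalised, because the derivative of $E$ along it is $\int v\,\om_{\vphi_0}^n=0$. This
proves \eqref{ev}.

Differentiating twice gives
$\ddot e_v=|\p v|_{\vphi_0}^2\circ\sigma_t=|\p\dot e_v|_{e_v}^2$, which is the geodesic
equation on $M$. Since $e_v$ is bounded, plurisubharmonicity and the homogeneous
Monge-Amp\`ere equation extend across $D$.
\end{proof}

Let $\pi$ be a bounded linear projection of $(\Ctwo)^2$ onto $\ker\cL$. As $\cL$ is
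Fredholm, $\|y-\pi y\|\leq C\|\cL y\|$ for all $y$. Take $y=z(\vphi)-z(\vphi')$ with
$\vphi,\vphi'\in\cS$. The map $\Psi_\theta$ is $C^1$ and vanishes at both points, so
$\|\cL y\|=o(\|y\|)$ as $\vphi,\vphi'\to\vphi_0$. Therefore
\begin{align}\label{tangent}
\|y-\pi y\|=o(\|y\|)\qquad\text{as }\vphi,\vphi'\to\vphi_0\text{ in }\cS.
\end{align}

\begin{lem}\label{velocity}
For every $\vphi_1\in\cS$ there is $v\in T_{\vphi_0}$ with $v\leq\vphi_1-\vphi_0$.
\end{lem}
\begin{proof}
The geodesic $\vphi_t$ from $\vphi_0$ to $\vphi_1$ lies in $\cS$. Put
$y_t=z(\vphi_t)-z(\vphi_0)$. On the finite dimensional space $\ker\cL$, the sup norm of
the first component is a norm. So \eqref{tangent} gives
\begin{align*}
\|y_t\|\leq C\|\vphi_t-\vphi_0\|_\infty+o(\|y_t\|).
\end{align*}
By \eqref{lipschitz}, $\|y_t\|=O(t)$. By \eqref{tangent} again, $y_t/t$ converges along
some sequence $t\to0$ to an element $(v,\tri v)$ of $\ker\cL$. The inequality for $v$
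follows from \eqref{lipschitz}.
\end{proof}

As in \cite{BM,BB}, we now minimise an auxiliary functional on the orbit. Unlike there,
no perturbed equation has to be solved afterwards.

\begin{thm}[Uniqueness]\label{uniqueness}
Any two elements of $\cS$ lie in the same $G$-orbit.
\end{thm}
\begin{proof}
Fix $\vphi_1\in\cS$ and an orbit in $\cS$. By (P2),
\begin{align*}
P(\vphi):=\int_X(\vphi-\vphi_1)\,\om_{\vphi_1}^n\geq\frac1{n+1}I(\vphi,\vphi_1)
\qquad\text{on }\cE^1_0.
\end{align*}
So by (P5), $P$ attains its minimum on the orbit at some point $\vphi_0$. Take $v$ from
Lemma \ref{velocity}. The curve $e_v$ stays in the orbit, and hence
\begin{align*}
0=\frac d{dt}\Big|_{t=0}P(e_v(t))=\int_Xv\,\om_{\vphi_1}^n\leq-P(\vphi_0).
\end{align*}
Thus $I(\vphi_0,\vphi_1)=0$, that is, $\vphi_0=\vphi_1$.
\end{proof}

\section{Existence implies properness and geodesic stability}\label{converse}

\subsection{Existence implies properness}
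The argument is that of Darvas-Rubinstein \cite{DR}. Let $e:[0,\ell]\to\cE^1_0$ be a unit
speed geodesic. The triangle inequality shows that
\begin{align}\label{calibrated}
d_{1,G}(e(0),e(\ell))=\ell\quad\Longrightarrow\quad
d_{1,G}(e(0),e(t))=t\ \text{ for }0\leq t\leq\ell.
\end{align}

\begin{proof}[End of the proof of Theorem \ref{main}]
Clearly (3) implies (2), so it remains to show that (1) implies (3). Let
$\vphi_0\in\cS$. It minimises $\nu$, so $\nu$ is $G$-invariant by Lemma \ref{futaki}.

There is $\delta>0$ such that $\nu\geq\nu(\vphi_0)+\delta$ on the closed set
\begin{align*}
\{\vphi\in\cE^1_0:\ d_1(\vphi_0,\vphi)=d_{1,G}(\vphi_0,\vphi)=1\}.
\end{align*}
Otherwise this set would contain a minimiser, by (P3). That contradicts Theorems
\ref{regularity} and \ref{uniqueness}.

Now let $\vphi\in\cE^1_0$ with $\ell=d_{1,G}(\vphi_0,\vphi)\geq1$. Move $\vphi$ in its
orbit so that $d_1(\vphi_0,\vphi)=\ell$, and let $e$ be the unit speed geodesic from
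$\vphi_0$ to $\vphi$. By \eqref{calibrated} and convexity,
\begin{align*}
\nu(\vphi)-\nu(\vphi_0)\geq\ell\,\big(\nu(e(1))-\nu(\vphi_0)\big)\geq\delta\ell.
\end{align*}
Hence $\nu\geq\nu(\vphi_0)+\delta\,(d_{1,G}(\vphi_0,\cdot)-1)$ on $\cE^1_0$, and $\nu$ is
coercive.
\end{proof}

\subsection{Geodesic stability}

\begin{defn}[\cite{CC2,Z2}]\label{stable}
The \emph{slope} of a geodesic ray $e$ in $\cE^1_0$ is $\lim_{t\to\infty}\nu(e(t))/t$.
The ray is \emph{trivial} if $\sup_td_1(e(t),\vphi^{\sigma_t})<\infty$ for some
$\vphi\in\cE^1_0$ and some one-parameter subgroup $\sigma_t$ of $G$. The class $\Om$ is
\emph{geodesic stable} if every ray either has positive slope, or has slope zero and is
trivial.
\end{defn}

\begin{lem}\label{polar}
Every geodesic in $\cS$ starting at $\vphi_0$ equals $e_v$ for some
$v\in T_{\vphi_0}$.
\end{lem}
\begin{proof}
A geodesic segment is determined by its endpoints, and $v$ is the initial velocity of
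$e_v$. So the continuous map $T_{\vphi_0}\to\cS$, $v\mapsto e_v(1)$, is injective, and
it suffices to show that it is onto. The function $d_1(\vphi_0,e_v(1))$ is positively
homogeneous in $v$, and positive for $v\neq0$. So the map is proper, and its image is
closed.

By \eqref{tangent}, a neighbourhood of any $\vphi$ in $\cS$ injects continuously into
$T_\vphi$. This space is defined by the equations
$\tri^2v+\langle\Ric(\om_\vphi),\ddb v\rangle=0$ and $\int v=0$, which involve only the
metric. By Theorem \ref{uniqueness} it has the same dimension as $T_{\vphi_0}$. So the
image is open, by invariance of domain. Since $\cS$ is connected, the map is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
We construct rays as in \cite{CC2}. Let $e_k:[0,\ell_k]\to\cE^1_0$ be geodesics of
uniformly bounded speed from a point $\vphi_0$ with $\nu(\vphi_0)<\infty$. Suppose that
$\ell_k\to\infty$ and $\limsup\nu(e_k(\ell_k))/\ell_k\leq b$. By convexity, (P3) and
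(P1), a subsequence converges to a ray $e$ with
\begin{align}\label{ray}
\nu(e(t))\leq\nu(\vphi_0)+bt.
\end{align}

\textbf{Existence implies stability.}
Let $\vphi_0\in\cS$. Since $\nu$ is bounded below, no slope is negative. Let $\tilde e$
be a ray of slope zero, and let $e_k:[0,k]\to\cE^1_0$ join $\vphi_0$ to $\tilde e(k)$.
The limit ray $e$ satisfies \eqref{ray} with $b=0$. So it lies in $\cS$, and $e=e_v$ by
Lemma \ref{polar}. Convexity of the distance gives
$d_1(e(t),\tilde e(t))\leq d_1(\vphi_0,\tilde e(0))$. Hence $\tilde e$ is trivial.

\textbf{Stability implies existence.}
Suppose that $\cS$ is empty, and take any $\vphi_0\in\cE^1_0$ with
$\nu(\vphi_0)<\infty$.

If $\Fut\neq0$, choose $\sigma$ with $\Fut(\sigma)<0$, and put
$\vphi_k=\vphi_0^{\sigma^k}$. Then $\nu(\vphi_k)=\nu(\vphi_0)+k\Fut(\sigma)$ and
$\ell_k=d_1(\vphi_0,\vphi_k)\leq Ck$. Also $\ell_k\to\infty$, because $\nu$ is bounded
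below on bounded sets. The unit speed geodesics from $\vphi_0$ to $\vphi_k$ produce a
ray of negative slope.

If $\Fut=0$, we use that $\nu$ is not proper, by Theorem \ref{main}. So there are
$\vphi_k$ with $\nu(\vphi_k)\leq C$ and
$\ell_k=d_1(\vphi_0,\vphi_k)=d_{1,G}(\vphi_0,\vphi_k)\to\infty$. The unit speed
geodesics from $\vphi_0$ to $\vphi_k$ produce a ray $e$ satisfying \eqref{ray} with
$b=0$. By convexity $\nu$ is non-increasing along $e$. By \eqref{calibrated},
$d_{1,G}(\vphi_0,e(t))=t$, so $e$ is not trivial.

In both cases $\Om$ is not geodesic stable.
\end{proof}

\begin{rem}
The proof also gives the other formulation in \cite{Z2}. There is no cscK cone metric if
and only if either $\Fut\neq0$, or a non-trivial ray along which $\nu$ is non-increasing
starts from some point where $\nu$ is finite. Here ``some'' may be replaced by
``every''.
\end{rem}

\end{document}
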